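# Iteration at the boundary in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** DeMarco proved that the measure of maximal entropy extends continuously to the boundary of the space of rational maps of $\mathbb P^1$, except along an explicit locus. We prove the corresponding theorem for the Green current on $\mathbb P^N$, for every $N$, with an exponential rate of convergence and a modulus of continuity. The exceptional locus consists exactly of the nilpotent maps. The limit map need not be dominant or algebraically stable. In dimension one we also find the optimal constant in DeMarco's bound at the exceptional locus, answering her question.

## 1. Introduction

Fix $N\ge1$ and $d\ge2$. Let $\mathcal P$ be the space of maps $F:\mathbb C^{N+1}\to\mathbb C^{N+1}$ whose components are homogeneous polynomials of degree $d$. Its projectivization $\overline{\mathrm{End}}$ compactifies the space $\mathrm{End}$ of holomorphic endomorphisms of $\mathbb P^N$ of algebraic degree $d$. Iterates $F^n$ are compositions, with no common factors cancelled. Call $F$ *nilpotent* if $F^n\equiv0$ for some $n$, and let $\mathcal N\subset\overline{\mathrm{End}}$ be the nilpotent locus.

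Let $\sigma$ be the invariant probability measure on the unit sphere $\mathbb S\subset\mathbb C^{N+1}$, and put $\|F\|=\max_{\mathbb S}\|F(x)\|$. If $\|F\|=1$, the plurisubharmonic (psh) functions
$$G_{n,F}=d^{-n}\log\|F^n(\cdot)\|$$
decrease to a limit $G_F$. Rescaling $F$ changes this limit by a constant. If $G_F\not\equiv-\infty$, then $dd^cG_F$ descends to a positive closed $(1,1)$-current $T_F$ of mass one on $\mathbb P^N$, the *Green current*. For $N=1$ and $f=[F]\in\mathrm{End}$, it is the measure of maximal entropy $\mu_f$.

### Previous results

For $N=1$, the locus $\mathcal N$ is DeMarco's $I(d)$. It consists of the degenerate maps whose reduction is a constant $c$ which is also a *hole*, that is, a common zero of the two components. The multiplicity of a hole is its *depth*.

DeMarco [D] proved that $f\mapsto\mu_f$ extends continuously exactly to the complement of $I(d)$. At a point of $I(d)$ where $c$ has depth $q$, she proved that every limit measure gives $c$ mass at least $q/(d+q)$. She showed that this is sharp for $q=1$ and asked for the best bound when $q>1$.

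DeMarco and Faber [DF] proved that all limit measures at the boundary are purely atomic, and that limits exist along holomorphic one-parameter families; see also [O1, FG, O2]. The strongest extension theorem is that of Kiwi and Nie [KN]: the limits of all the iterates $[F_\nu^n]$ determine the limit of $\mu_{f_\nu}$. These results are qualitative and one-dimensional.

For $N\ge2$, the current $T_F$ is continuous on $\mathrm{End}$ [HP, FS]. Sibony [S] constructed it for each dominant map by a compactness argument, which gives no rate. Favre [F] proved convergence of equilibrium measures in a hybrid space along meromorphic one-parameter families. Bianchi and Okuyama [BO] studied particular degenerations to Hénon maps. I know of no earlier theorem giving continuity of $T_F$, or a rate of convergence, at every algebraically stable map.

### New results

**Theorem A.** *Let $\mathcal C\subset\mathcal P$ be a compact set of non-nilpotent maps of norm one. There are $C,\varepsilon>0$ such that, for all $F,F'\in\mathcal C$,*
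$$\|G_{n,F}-G_F\|_{L^1(\sigma)}\le C d^{-\varepsilon n}\qquad(n\ge0),\tag{1}$$
$$\|G_F-G_{F'}\|_{L^1(\sigma)}\le C\Big(\log\frac1{\|F-F'\|}\Big)^{-\varepsilon/2}\qquad(0<\|F-F'\|\le\tfrac12).\tag{2}$$
*In particular, $[F]\mapsto T_F$ is defined and continuous on $\overline{\mathrm{End}}\setminus\mathcal N$.*

**Theorem B.**

(a) *For $[F]\in\overline{\mathrm{End}}$ the following are equivalent:*

1. *$F$ is nilpotent;*
2. *$F^{N+1}\equiv0$;*
3. *the $n$-th iterate map is indeterminate at $[F]$ for some, equivalently every, $n\ge N+1$;*
4. *$T_{F'}$ has no limit as $[F']\in\mathrm{End}$ tends to $[F]$.*

(b) *If $[F_\nu]\in\mathrm{End}$ tends to the boundary and $T_{F_\nu}\to T$, then $T$ has Lelong number at least $1/(4d^N)$ at some point.*

**Theorem C.** *Let $N=1$ and $1\le q\le d$. Consider all limits $\mu$ of measures $\mu_{f_\nu}$, where $f_\nu$ tends to a point of $I(d)$ whose constant value $c$ has depth $q$. The minimum of $\mu(\{c\})$ is*
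$$\frac{q}{d+\min(q,d-1)}.$$

Section 7 shows that (2) cannot in general be replaced by a Hölder estimate. It also shows that on $\mathbb P^2$ the Kiwi–Nie theorem fails, and that the equilibrium measure can be discontinuous off $\mathcal N$.

### Method

The main point is that most orbits approach the zeros of $F$ no faster than $\exp(-d^{(1-\varepsilon)n})$, uniformly in $F$. We examine a hypothetical sequence of counterexamples in a non-Archimedean field, at a scale chosen by ergodic theory. At that scale the orbit reaches the generic point of a periodic subvariety. There it satisfies a Liouville-type inequality, which limits its speed.

Ultralimit fields were used for degenerations by Luo [L] and Favre–Gong [FG]. Descent through invariant subvarieties is an idea of Dinh–Sibony [DS] for holomorphic maps. Recurrence in the Zariski topology appears in work of Favre and Gignac; see [G].

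Besides standard facts about psh functions, we use resolution of singularities in characteristic zero and the following result.

**Kesten's theorem** [K]. *If $\Sigma_h$ are the partial sums of a stationary sequence of real random variables, then $\liminf\Sigma_h/h>0$ almost surely on the event $\{\Sigma_h\to+\infty\}$.*

## 2. Two algebraic lemmas

Let $k$ be a field of characteristic zero. Points of $\mathbb P^N_k$ are scheme points. Let $F$ be a homogeneous map of degree $d$ over $k$, with zero set $Z\subset\mathbb P^N_k$, and let $f:\mathbb P^N_k\setminus Z\to\mathbb P^N_k$ be the induced morphism.

A *cycle* is the Zariski closure $X$ of a periodic orbit of $f$ contained in $\mathbb P^N_k\setminus Z$. Since $f$ cannot increase transcendence degree, all components of $X$ have the same dimension. No $F^j$ vanishes identically on a component. The homogeneous ideal $\mathcal I(X)$ is stable under $P\mapsto P\circ F$.

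**Lemma 1.** *Suppose $F^{N+1}\not\equiv0$. Then $F$ is not nilpotent, the closures $V_j$ of the images of $f^j$ decrease, and $V_N$ is a cycle.*

*Proof.* Let $\eta$ be the generic point of $\mathbb P^N_k$. The hypothesis says that $\eta,f(\eta),\dots,f^N(\eta)$ are defined and lie outside $Z$. The irreducible sets $V_0\supset\dots\supset V_{N+1}$ are nonempty, so two consecutive ones coincide. Hence $f^N(\eta)$ is a fixed point outside $Z$. ∎

Now let $(K,|\cdot|)$ be a non-Archimedean valued field containing $k$, with $|\cdot|$ trivial on $k$. Let $x\in K^{N+1}$ satisfy $\max_l|x_l|=1$. Let $W\subset\mathbb P^N_k$ be the Zariski closure of $[x]$, and regard $E=k(W)$ as a subfield of $K$.

The *centre* of $x$ is the point $c\in W$ whose prime ideal is generated by the homogeneous $P$ with $|P(x)|<1$. Elements of $\mathcal O=\mathcal O_{W,c}$ have absolute value at most one.

Suppose we are given $k$-derivations $\partial_1,\dots,\partial_N:E\to K$ with
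$$|\partial_lg|\le|g|\qquad(g\in E).\tag{3}$$
They define $E$-linear maps $\Omega^r_{E/k}\to\bigwedge^rK^N$. Write $|\beta|$ for the maximum norm of the image of $\beta$. Then $|\mathrm dg|\le|g|$ and $|\beta\wedge\beta'|\le|\beta||\beta'|$. Put $\Delta_0=1$ and
$$\Delta_r=\max_{g_1,\dots,g_r\in\mathcal O}|\mathrm dg_1\wedge\dots\wedge\mathrm dg_r|\le1.$$
The maximum is attained by choosing the $g_l$ among the affine coordinates of any standard chart containing $c$, because their differentials generate $\Omega_{\mathcal O/k}$.

**Lemma 2.** *Suppose $\dim W\le r$ and $\Delta_r>0$.*

(a) *$\dim W=r$, and $|\beta|>0$ for every nonzero $\beta\in\Omega^r_{E/k}$.*

(b) *There is $b\in(0,1]$ such that $|P(x)|\ge b^{\deg P}$ for every homogeneous $P\in k[z]\setminus\mathcal I(W)$. If $r=N$ and $\Delta_N=1$, one can take $b=1$.*

(c) *If $g_1,\dots,g_s\in\mathcal O$ have residues algebraically independent over $k$, then $|\mathrm dg_1\wedge\dots\wedge\mathrm dg_s|\ge\Delta_r$.*

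*Proof.* (a) The space $\Omega^r_{E/k}$ is zero if $\dim W<r$ and one-dimensional if $\dim W=r$.

(b) Choose linear forms $\lambda_0,\dots,\lambda_r$ over $k$ with no common zero on $W$. One of them, say $\lambda_0$, does not vanish at $c$, so $|\lambda_0(x)|=1$. Put $t_l=\lambda_l/\lambda_0$. By (a),
$$b_0=|\mathrm dt_1\wedge\dots\wedge\mathrm dt_r|\in(0,1].$$
For $Q\in k[t_1,\dots,t_r]$ we have
$$b_0\,\Big|\frac{\partial Q}{\partial t_l}\Big|=\Big|\mathrm dQ\wedge\bigwedge_{l'\ne l}\mathrm dt_{l'}\Big|\le|Q|.$$
If $Q\ne0$, some derivative of order $\deg Q$ is a nonzero constant. Hence $|Q|\ge b_0^{\deg Q}$.

The graded ring $k[z]/\mathcal I(W)$ is finite over $k[\lambda_0,\dots,\lambda_r]$, say of rank $\delta$. The norm of $P$ is a nonzero homogeneous polynomial of degree $\delta\deg P$. Therefore $p=P/\lambda_0^{\deg P}$ has a nonzero norm $Q\in k[t]$ of degree at most $\delta\deg P$. The characteristic polynomial of $p$ shows that $Q/p\in k[t,p]\subset\mathcal O$. Thus
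$$|P(x)|=|p|\ge|Q|\ge b_0^{\delta\deg P}.$$
If $r=N$, take the $\lambda_l$ to be the coordinates; then $b_0=\Delta_N$.

(c) Take a projective resolution $\widetilde W\to W$. The valuation ring of $E$ dominates a regular local ring $\widetilde{\mathcal O}\supset\mathcal O$ of $\widetilde W$. By hypothesis, $\widetilde{\mathcal O}$ contains the field $k'=k(g_1,\dots,g_s)$. In characteristic zero it is essentially smooth over $k'$.

So $\Omega_{\widetilde{\mathcal O}/k'}$ has a basis $\mathrm du_1,\dots,\mathrm du_{r-s}$ with $u_l\in\widetilde{\mathcal O}$, and the $\mathrm dg_l$ and $\mathrm du_l$ together generate $\Omega_{\widetilde{\mathcal O}/k}$. Each form in the definition of $\Delta_r$ is therefore an $\widetilde{\mathcal O}$-multiple of
$$\mathrm dg_1\wedge\dots\wedge\mathrm dg_s\wedge\mathrm du_1\wedge\dots\wedge\mathrm du_{r-s}.$$
Since $|\mathrm du_l|\le1$, the claim follows. ∎

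## 3. The speed of approach to the zeros of $F$

Let $F\in\mathcal P$ be non-nilpotent, with $\|F\|=1$. For $x\in\mathbb S$ whose iterates are all nonzero, put
$$x_m=\frac{F^m(x)}{\|F^m(x)\|},\qquad\gamma(m)=-\log\|F(x_m)\|\ge0,\qquad\Gamma(m)=\sum_{j<m}\gamma(j).$$
Homogeneity gives
$$-d^{-j}\log\|F^j(x_m)\|=\sum_{l<j}d^{-l-1}\gamma(m+l).\tag{4}$$

Let $A$ be the polynomial ring over $\mathbb Q$ in the coefficients of the universal element of $\mathcal P$. From now on, a *form* is an element of $A[z_0,\dots,z_N]$ that is homogeneous in $z$. Forms are evaluated using the coefficients of the map under consideration. List all forms as $P_1,P_2,\dots$, with repetitions allowed, so that $\deg_zP_l\le l$.

Call $x\in\mathbb S$ *$n$-good for $F$* if all its iterates are nonzero and
$$\|\nabla(P_l\circ F^m)(x)\|\le d^{5n}|P_l\circ F^m(x)|\qquad(l\le n,\ 0\le m\le2n).\tag{5}$$

**Lemma 3.** *The points that are not $n$-good have $\sigma$-measure at most $Cd^{-2n}$, where $C=C(N,d)$.*

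*Proof.* For a nonzero polynomial $R$ in one variable, $R'/R=\sum(z-a_j)^{-1}$. So the integral of $|R'/R|$ over the unit disk is at most $2\pi\deg R$. Fubini's theorem and polar coordinates then give
$$\int_{\mathbb S}\frac{\|\nabla R\|}{|R|}\,d\sigma\le C\deg R$$
for every nonzero homogeneous $R$ in $N+1$ variables. Condition (5) is trivial when $P_l\circ F^m\equiv0$. Markov's inequality bounds the exceptional measure by $Cn^2d^{2n}d^{-5n}$. ∎

**Proposition 4.** *Let $\mathcal C$ be as in Theorem A. There are $\varepsilon\in(0,1)$ and $n_0$ such that*
$$\Gamma(n)\le d^{(1-\varepsilon)n}$$
*whenever $F\in\mathcal C$, $n\ge n_0$, and $x$ is $n$-good for $F$.*

The rest of this section proves the proposition. Suppose it fails. Then there are $F_\nu\in\mathcal C$, integers $n_\nu\to\infty$, points $x^\nu$ that are $n_\nu$-good for $F_\nu$, and integers $M_\nu$ such that
$$\Gamma(n_\nu)>d^{M_\nu},\qquad M_\nu/n_\nu\to1.\tag{6}$$
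We usually omit the index $\nu$.

### 3.1. Choosing a scale

The following countably many functions of $m$ will be called *observables*. They may take the value $+\infty$.

- $\Gamma(m)$.
- $J_r(m)=-\log\|\bigwedge^rDf^m([x])\|$ for $0\le r\le N$. We use the Fubini–Study operator norm, and $J_0=0$.
- $\ell_{\mathfrak a}(m)=-\log\max_{P\in\mathfrak a}|P(x_m)|$ for each finite nonempty set $\mathfrak a$ of forms.

Comparing geometric means of singular values gives
$$J_s(m)\le\frac sr\,J_r(m)\qquad(0\le s<r).\tag{7}$$
For an observable $\phi$ and a *level* $i\in\mathbb Z$, define
$$\tau_\phi(i)=\min\big(\{m\ge0:\phi(m)>d^i\}\cup\{n\}\big).$$
This is nondecreasing in $i$, with values in $[0,n]$.

**Lemma 5.** *After passing to a subsequence, there are levels $i=i_\nu\in[\sqrt n,M-\sqrt n]$ with the following properties, where $S=d^i$.*

**(L1)** *For each observable $\phi$ and each $h\in\mathbb Z$, the integer $\tau_\phi(i+h)-\tau_\phi(i)$ is constant for large $\nu$.*

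**(L2)** *The resulting constants $\tau_\Gamma(i+h)-\tau_\Gamma(i)-h$ do not tend to $+\infty$ as $h\to+\infty$.*

**(L3)** *For all $r$, $h$ and all forms $P$, the limit $\lim_\nu S^{-1}\ell_{\{P\}}(\tau_{J_r}(i+h))$ exists, possibly infinite. Let $\mathfrak p_r(h)\subset A[z]$ be the ideal generated by the forms for which it is positive. For each $r$, we have $\mathfrak p_r(h)=\mathfrak p_r(0)$ for infinitely many $h>0$.*

**(L4)** *For each $Q\in A$ and all large $\nu$, either $\big|\log|Q(F_\nu)|\big|<S/n^2$ or $|Q(F_\nu)|<e^{-n^2S}$.*

*Proof.* At each level $i$, record all the increments $\tau_\phi(i+1)-\tau_\phi(i)$ as elements of $\mathbb Z_{\ge0}\cup\{\infty\}$. Also record all the numbers $d^{-i}\ell_{\{P\}}(\tau_{J_r}(i))$ as elements of $[-\infty,\infty]$. This record $y_\nu(i)$ lies in a compact metrizable product space $Y$. Put
$$\xi_{\nu,i}=(y_\nu(i+h))_{h\in\mathbb Z}\in Y^{\mathbb Z}.$$
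Along a subsequence, the measures $M^{-1}\sum_{0\le i<M}\delta_{\xi_{\nu,i}}$ converge to a shift-invariant probability measure $\mathbf P$. It has three properties.

First, for each $\phi$ the average increment over $0\le i<M$ is at most $n/M\to1$. By lower semicontinuity, each increment coordinate has $\mathbf P$-expectation at most $1$. Hence almost surely all increments are finite.

Second, let $\Sigma_h$ be the sum of the $\Gamma$-increments at positions $0,\dots,h-1$, minus $h$. Then $\Sigma_h/h\ge-1$ and $\mathbf E(\Sigma_h/h)\le0$. If $\Sigma_h\to+\infty$ almost surely, Kesten's theorem would contradict Fatou's lemma. So $\Sigma_h\not\to+\infty$ with positive probability.

Third, the ring $A[z]$ is countable and Noetherian, so it has only countably many ideals. For each $r$, the ideal generated by the forms with positive recorded value at position $h$ is thus a stationary process with countably many values. By Poincaré recurrence, it almost surely returns to its initial value infinitely often.

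Choose $\xi\in\operatorname{supp}\mathbf P$ with these three properties. Every neighbourhood of $\xi$ contains $\xi_{\nu,i}$ for a proportion of levels that is bounded below for large $\nu$.

List $A$ as $Q_1,Q_2,\dots$. Discard the levels outside $[\sqrt n,M-\sqrt n]$, and those for which
$$d^i/n^2\le\big|\log|Q_l(F_\nu)|\big|\le d^in^2\quad\text{for some }l\le\sqrt n.$$
Only $O(\sqrt n\log n)$ of the $M$ levels are discarded. We can therefore choose remaining levels $i_\nu$ with $\xi_{\nu,i_\nu}\to\xi$. This gives (L1)–(L3). It gives (L4) because each sequence $Q(F_\nu)$ is bounded. ∎

### 3.2. The valued field

Fix a non-principal ultrafilter on the indices $\nu$. For the rest of this section, limits in $\nu$ and comparisons between sequences are taken along it.

On the ring of complex sequences $u$ with $|u_\nu|\le e^{O(S_\nu)}$, put
$$|u|_K=\lim_\nu|u_\nu|^{1/S_\nu}.$$
The quotient by the kernel of this seminorm is a field $K$. It is non-Archimedean because $S_\nu\to\infty$.

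Evaluation at $F_\nu$ gives a homomorphism $A\to K$. Let $\mathfrak q$ be its kernel and $k$ the fraction field of its image. By (L4), $k$ is trivially valued. The sequence $(F_\nu)$ defines a map $F$ over $k$. By compactness of $\mathcal C$, the norms $\|F_\nu^{N+1}\|$ are bounded below, so Lemma 1 applies to $F$.

A *time* is a sequence of integers $m=(m_\nu)$ with $0\le m_\nu\le2n_\nu$. It determines a vector $x_m\in K^{N+1}$ of norm one. Let $W_m,E_m,c_m,\mathcal O_m$ be the associated objects of Section 2. For $\phi$ an observable or $\phi=\gamma$, write
$$\widehat\phi(m)=\lim_\nu\phi(m_\nu)/S_\nu.$$

We now define derivations on $E_m$. For each $\nu$ choose an orthonormal basis $v_1,\dots,v_N$ of $(x^\nu)^\perp$. Let $g=P/P'$ be a quotient of forms of equal degree, with $P'(x_m)\ne0$ in $K$. Define $\partial_lg$ as the class of the derivatives of $g\circ F_\nu^{m_\nu}$ at $x^\nu$ in the direction $v_l$.

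By (5), these derivatives have modulus at most $2d^{5n}|g(x_m)|$. Since $n/S\to0$, we get $|\partial_lg|_K\le|g(x_m)|_K$. In particular, $\partial_l$ vanishes on the kernel of evaluation at $x_m$. It thus descends to a $k$-derivation $E_m\to K$ satisfying (3).

In the chart given by a largest coordinate of $x_m$, the Fubini–Study and Euclidean metrics are uniformly comparable. So the numbers $\Delta_r$ at time $m$ are
$$\Delta_r(m)=\exp(-\widehat J_r(m)).\tag{8}$$

Let $j\ge0$ be a fixed integer. If $F^j(x_m)\ne0$ in $K^{N+1}$, then $[x_{m+j}]=f^j([x_m])$ and $E_{m+j}\subset E_m$. By the chain rule, the derivations defined at the two times agree on $E_{m+j}$.

Put
$$t_\Gamma=\tau_\Gamma(i)-1,\qquad t_r=\tau_{J_r}(i)-1,\qquad m_r=\min(t_\Gamma,t_r).$$
These times lie in $[0,n-1]$. We have $\Gamma\le S$ up to time $t_\Gamma$, and $J_r\le S$ up to time $t_r$.

For a cycle $X$ over $k$, choose a finite set $\mathfrak a$ of forms of a common degree $D\ge1$ whose images generate $\mathcal I(X)_{\ge D}$. Take $\mathfrak a=\{0\}$ if $X=\mathbb P^N_k$. Write $\ell_X=\ell_{\mathfrak a}$. Then
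$$\widehat\ell_X(m)>0\iff c_m\in X,\qquad\widehat\ell_X(m)=\infty\iff W_m\subset X.$$

**Lemma 6.** *For all times $m\le m'\le t_\Gamma$, we have $\widehat\ell_X(m')\ge\widehat\ell_X(m)-D$.*

*Proof.* Since $\mathcal I(X)$ is invariant, there is $Q\in A\setminus\mathfrak q$ such that
$$Q\cdot(P\circ F)\in(\mathfrak a)+\mathfrak qA[z]\qquad(P\in\mathfrak a),$$
where $F$ denotes the universal map. Evaluate these finitely many identities at $F_\nu$ and at the complex unit vector $x_j$, and put $\rho(j)=\max_{P\in\mathfrak a}|P(x_j)|$. By (L4),
$$\rho(j+1)\le Ce^{S/n^2+D\gamma(j)}\big(\rho(j)+e^{-n^2S}\big)$$
for all $j$, with $C\ge1$ independent of $j$ and $\nu$. Iterating at most $n$ times and using $\Gamma(m')\le S$ gives
$$\rho(m')\le C^ne^{S/n+DS}\big(\rho(m)+ne^{-n^2S}\big).$$
Take logarithms and divide by $S$. ∎

### 3.3. Descent

Call $r$ *admissible* if $W_{m_r}$ is contained in a cycle of dimension $r$.

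**An admissible integer exists.** At time $0$ we have $\Delta_N=1$. By Lemma 2, $W_0=\mathbb P^N_k$, and $|P(x_0)|_K=1$ for every nonzero homogeneous $P$ over $k$. Thus for each fixed $j$ we have $W_j=V_j$ and, by (4), $\widehat\Gamma(j)=0$.

Let $r=\dim V_N$ and $j\le N$. The field $E_j\subset E_0$ has transcendence degree at least $r$. So some wedge of $r$ differentials of elements of $\mathcal O_j$ is nonzero in $\Omega^r_{E_0/k}$. Its wedge with suitable coordinate differentials is a nonzero element of $\Omega^N_{E_0/k}$. That element has norm one, because $E_0$ is trivially valued and $\Delta_N(0)=1$. Hence $\widehat J_r(j)=0$.

It follows that $m_r\ge N$. Since $V_N$ is a cycle and $W_N=V_N$, Lemma 6 shows that $r$ is admissible.

**Now let $r$ be the smallest admissible integer, and put $m=m_r$.** By (8), $\Delta_r(m)\ge e^{-1}$. So Lemma 2 applies at time $m$, and $W_m$ is a component of a cycle of dimension $r$.

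For each $j$, some component of $F^j$ lies outside $\mathcal I(W_m)$. Lemma 2(b) and (4) give $\sum_{l\ge0}d^{-l}\widehat\gamma(m+l)<\infty$. As $\widehat\Gamma(m)\le1$, all the numbers $\widehat\Gamma(m+j)$ are finite and
$$\widehat\Gamma(m+j)=o(d^j)\qquad(j\to\infty).\tag{9}$$
Each $E_{m+j}\subset E_m$ has transcendence degree $r$. So Lemma 2(a) gives
$$\widehat J_r(m+j)<\infty\qquad(j\ge0).\tag{10}$$

**Case 1: $t_\Gamma-m$ is bounded.** By (L1), for each $h\ge0$ there is an integer $j_h\ge1$ with $\tau_\Gamma(i+h)=m+j_h$. Since $i+h\le M$, (6) shows that $\Gamma$ exceeds $d^{i+h}$ at this time. Thus $\widehat\Gamma(m+j_h)\ge d^h$. By (9), $j_h-h\to+\infty$, contrary to (L2).

**Case 2: $t_\Gamma-m\to\infty$.** Then $m=t_r$ and $n-m\to\infty$. We produce a smaller admissible integer in three steps.

*Step 1: the centre $c_{m+1}$ is periodic.* By (L1), $\tau_\Gamma(i-h)>m+j$ for all fixed $h,j\ge0$. Hence $\widehat\Gamma(m+j)=0$ for all $j$, and each $F(x_{m+j})$ has norm one in $K^{N+1}$. Consequently
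$$c_{m+j}\notin Z,\qquad f(c_{m+j})=c_{m+j+1},$$
and $\mathcal O_{m+j}\subset\mathcal O_m$ is a local inclusion.

By (L1), write $\tau_{J_r}(i+h)=m+j_h$ for $h\ge0$, with $j_0=1$. These times are less than $n$, so
$$\widehat J_r(m+j_h)\ge d^h.\tag{11}$$
By (10), $j_h\to\infty$. By (L3), $c_{m+j_h}=c_{m+1}$ for infinitely many $h$. So $c_{m+1}$ is periodic. Let $X$ be its cycle and $s=\dim X$. We have $s\le r$, since $c_{m+1}\in W_{m+1}$.

*Step 2: $s<r$ and $m_s-m\to\infty$.* For $j\ge1$, choose $s$ elements of $\mathcal O_{m+j}$ with algebraically independent residues. They have the same property in $\mathcal O_m$. Lemma 2(c), applied at time $m$, gives $\Delta_s(m+j)\ge\Delta_r(m)$. Therefore
$$\widehat J_s(m+j)\le1\qquad(j\ge1).\tag{12}$$
Comparison with (11) shows that $s<r$.

By (7), $J_s\le S$ at all times up to $m$. Together with (12), this gives $\tau_{J_s}(i+1)-m\to\infty$. By (L1), $t_s-m\to\infty$, and hence $m_s-m\to\infty$.

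*Step 3: $s$ is admissible.* Since $c_{m+1}\in X$, we have $\widehat\ell_X(m+1)>0$. So $\tau_{\ell_X}(i-h_0)\le m+1$ for some $h_0$. By (L1), for every fixed $h$,
$$\tau_{\ell_X}(i+h)\le m+O_h(1)<m_s<n.$$
At the time $\tau_{\ell_X}(i+h)$ we thus have $\widehat\ell_X\ge d^h$. Lemma 6 gives $\widehat\ell_X(m_s)\ge d^h-D$. As $h$ is arbitrary, $W_{m_s}\subset X$.

This contradicts the minimality of $r$, and Proposition 4 is proved. ∎

## 4. Proof of Theorem A

Constants here depend only on $\mathcal C$. For $F\in\mathcal C$ and $n\ge n_0$, let $\mathcal E_n\subset\mathbb S$ be the set of points that are $m$-good for every $m>n$. By Lemma 3, its complement has measure at most $Cd^{-2n}$. On $\mathcal E_n$, formula (4) and Proposition 4 give
$$0\le G_{n,F}-G_F=\sum_{m\ge n}d^{-m-1}\gamma(m)\le\sum_{m\ge n}d^{-m-1}\Gamma(m+1)\le Cd^{-\varepsilon n}.$$
They also give $G_{n,F}\ge-\Gamma(n+1)\ge-d^{n+1}$ there.

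Apply this with one fixed $n$, large enough that $\mathcal E_n$ is nonempty for all $F\in\mathcal C$. We get
$$-C\le\max_{\mathbb S}G_F\le0.$$
By the compactness theorem for psh functions and logarithmic homogeneity, the $G_F$ are bounded in $L^2(\sigma)$. Since $G_F\le G_{n,F}\le0$ on $\mathbb S$, the Cauchy–Schwarz inequality bounds the integral of $G_{n,F}-G_F$ outside $\mathcal E_n$ by $Cd^{-n}$. This proves (1), after enlarging $C$ to cover $n<n_0$.

For (2), put $\delta=\|F-F'\|$. Both maps preserve the closed unit ball and are uniformly Lipschitz on it, so $\|F^n-F'^n\|\le C^n\delta$.

The subset of $\mathbb S$ where $\min(G_F,G_{F'})<-d^n$ has measure at most $Cd^{-2n}$. It contributes at most $Cd^{-n}$ to $\|G_{n,F}-G_{n,F'}\|_{L^1}$. Outside it, both $\|F^n(x)\|$ and $\|F'^n(x)\|$ are at least $\exp(-d^{2n})$. With (1), this gives
$$\|G_F-G_{F'}\|_{L^1(\sigma)}\le Cd^{-\varepsilon n}+C^n\delta\exp(d^{2n}).$$
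We may assume $\delta$ is small. Taking the largest $n$ with $d^{2n}\le\frac12\log(1/\delta)$ proves (2). ∎

## 5. Proof of Theorem B

**(a)** Lemma 1 gives the equivalence of statements 1 and 2. In particular, $\mathcal N$ is algebraic. We claim that
$$\operatorname{codim}\mathcal N\ge N+2.\tag{13}$$
Consider the maps
$$F(z)=\Big(\sum_{l=0}^Nb_lz_l^{d-1}\Big)z+c\,(z_0^d,\dots,z_N^d).$$
For nonzero $p\in\{0,1\}^{N+1}$ we have $F(p)=(c+\sum b_lp_l)p$. If $F$ is nilpotent, all these scalars vanish. Then $b_l=-c$ for all $l$ and $c+b_0+b_1=0$, so all the parameters vanish. These maps therefore form a projective subspace of dimension $N+1$ disjoint from $\mathcal N$, which proves (13).

For $n\ge N+1$, the coefficients of $F^n$, as polynomials in $F$, have common zero set $\mathcal N$. By (13) they have no common factor. So $\mathcal N$ is exactly the indeterminacy locus of the $n$-th iterate map, and statements 1 and 3 are equivalent.

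Theorem A shows that statement 4 implies statement 1. Conversely, let $[F]\in\mathcal N$ and let $p\ne0$ be any vector. The algebraic set
$$\{[F']:F'^{\,N+1}(p)=0\}$$
contains $[F]$, and its components have codimension at most $N+1$. By (13), $[F]$ is a limit of non-nilpotent elements $[F']$ of this set. For these, normalized by $\|F'\|=1$, the inequality $G_{F'}\le G_{N+1,F'}$ shows that $T_{F'}$ has Lelong number at least $d^{-N-1}$ at $[p]$.

By upper semicontinuity of Lelong numbers, any cluster value $T_p$ of these currents has the same property. By Theorem A and the density of $\mathrm{End}$, the current $T_p$ is also a limit of Green currents along a sequence in $\mathrm{End}$ tending to $[F]$. If the limit in statement 4 existed, it would equal every $T_p$. It would then have a positive Lelong number at every point, which is impossible.

**(b)** Normalize $\|F_\nu\|=1$, and define $L$ and $M$, depending on $\nu$, by
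$$e^{-L}=\min_{\mathbb S}\|F_\nu\|,\qquad-M=\max_{\mathbb S}G_{F_\nu}.$$
Then $L\to\infty$, and $U_\nu=G_{F_\nu}+M$ converges in $L^1_{\rm loc}$ to a potential $U$ of $T$.

We use the following consequence of the three-circles inequality. Suppose $q_\nu\to q$ in $\mathbb S$, $s_\nu\to\infty$, and $U_\nu\le-\kappa s_\nu+O(1)$ on $B(q_\nu,e^{-s_\nu})$. The function $s\mapsto\sup_{B(q_\nu,e^{-s})}U_\nu$ is convex and is at most $\log 2$ at $s=0$. Hence $U(z)\le\kappa\log\|z-q\|+O(1)$ near $q$, and $T$ has Lelong number at least $\kappa$ at $[q]$.

Suppose first that $M\le L/(2d)$ along a subsequence. On the ball of radius $e^{-L}$ around a minimum point of $\|F_\nu\|$ on $\mathbb S$, we have $\|F_\nu\|\le Ce^{-L}$. Thus $U_\nu\le-L/(2d)+O(1)$ there, and we can take $\kappa=1/(2d)$.

Otherwise $M>L/(2d)$ for large $\nu$. Choose $p\in\mathbb S$ with $q=F_\nu(p)\in\mathbb S$. For a linear form $\lambda$ of norm one, consider the holomorphic function
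$$R_\lambda(y)=\prod_{F_\nu(x)=y}\lambda(x-p),$$
with the $d^{N+1}$ preimages counted with multiplicity. If $\|y\|\le2$, each preimage has norm at most $2e^{L/d}$. Since $R_\lambda(q)=0$, the Schwarz lemma gives
$$|R_\lambda(y)|\le Ce^{d^NL}\|y-q\|\qquad(\|y-q\|\le1).$$
If every preimage of $y$ is at distance at least one from $p$, averaging $\log|R_\lambda(y)|$ over $\lambda$ shows that $|R_\lambda(y)|\ge c(N,d)>0$ for some $\lambda$.

So, for a constant $c'>0$, every $y\in B(q,c'e^{-d^NL})$ has a preimage of norm at most $2$. From $G_{F_\nu}\circ F_\nu=dG_{F_\nu}$ we get
$$U_\nu\le-(d-1)M+O(1)\le-L/4+O(1)$$
on this ball. We can take $\kappa=1/(4d^N)$. ∎

## 6. Proof of Theorem C

**The value is attained.** Let $g\notin I(d)$ be degenerate, with nonconstant reduction $\varphi$. Let $\eta$ be the sum of the Dirac masses at its holes, counted with depth. By [D], the measures $\mu_f$ converge, as $f\to g$, to
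$$\mu_g=\sum_{n\ge0}d^{-n-1}(\varphi^n)^*\eta.$$

For $q<d$, take $g_t=(z^{d-q}w^q:tz^d)$ with $t\ne0$. Here $\varphi(z)=1/(tz^q)$ and $\eta=(d-q)\delta_0$, so
$$\mu_{g_t}(\{\infty\})=\frac{d-q}d\sum_{n\text{ odd}}(q/d)^n=\frac q{d+q}.$$
For $q=d$, take $g_t=(w^d:tz^{d-1}w)$. Here $\varphi(z)=1/(tz^{d-1})$ and $\eta=\delta_\infty$, so
$$\mu_{g_t}(\{\infty\})=\frac1d\sum_{n\text{ even}}\Big(\frac{d-1}d\Big)^n=\frac d{2d-1}.$$

In both cases $\mu_{g_t}$ is supported on $\{0,\infty\}$ and is independent of $t$. As $t\to0$, the map $g_t$ tends to $(z^{d-q}w^q:0)\in I(d)$, whose constant value $\infty$ has depth $q$. A diagonal sequence of nondegenerate maps attains the stated value.

**The lower bound.** For $q<d$ this is DeMarco's inequality. For $q=d$, choose coordinates so that $f_\nu\to(w^d:0)$. We must show that $\mu(\mathbb C)\le(d-1)/(2d-1)$.

Since $f_\nu(0)\to\infty$, we may conjugate by Möbius maps tending to the identity and assume $f_\nu(0)=\infty$. Along a subsequence, write
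$$f_\nu=\frac{Q_\nu}{t_\nu P_\nu},\qquad t_\nu\to0^+,\quad Q_\nu\to1,\quad P_\nu\to p\ne0,$$
with coefficientwise convergence of polynomials of degree at most $d$. As $p(0)=0$, the degree $m$ of $p$ is at least one.

Fix a large $R$, and choose $\rho$ with $|p(z)|>2R$ for $|z|\ge\rho$. Put
$$D_\nu=\{|z|>1/(t_\nu R)\}\cup\{\infty\},\qquad B_\nu=f_\nu^{-1}(D_\nu)\cap\{|z|<\rho\}.$$
For large $\nu$ these sets are disjoint, and $B_\nu\supset\{|p|<R/2\}$. By Rouché's theorem, $f_\nu:B_\nu\to D_\nu$ has degree $m$. Writing $\mu_\nu=\mu_{f_\nu}$, we obtain
$$\mu_\nu(B_\nu)=\frac md\,\mu_\nu(D_\nu),\qquad\text{hence}\qquad\mu_\nu(B_\nu)\le\frac m{d+m}.$$
If $m<d$, letting $\nu\to\infty$ and then $R\to\infty$ finishes the proof.

Suppose $m=d$, so that $B_\nu=f_\nu^{-1}(D_\nu)$. Divide: $Q_\nu=\beta_\nu P_\nu+\widetilde Q_\nu$ with $\deg\widetilde Q_\nu<d$. Then $\beta_\nu\to0$ and $\widetilde Q_\nu\to1$. Uniformly on $D_\nu$, we have $|\widetilde Q_\nu(z)|=o(|z|^{d-1})$ and $|P_\nu(z)|\ge c|z|^d$. Hence
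$$f_\nu(z)-f_\nu(\infty)=\frac{\widetilde Q_\nu(z)}{t_\nu P_\nu(z)}\to0\quad\text{uniformly on }D_\nu.$$
Pass to a subsequence on which $f_\nu(\infty)\to b\in\mathbb P^1$.

- If $b\in\mathbb C$, then $f_\nu(D_\nu)\subset B_\nu$ for large $R$ and $\nu$. The open set $B_\nu\cup D_\nu$ is forward invariant and omits an annulus. By Montel's theorem it misses the Julia set, so $\mu_\nu(B_\nu)=0$.
- If $b=\infty$, then $f_\nu(D_\nu)$ misses $B_\nu$ for large $\nu$. It also misses $D_\nu$, because $f_\nu^{-1}(D_\nu)=B_\nu$. By invariance, $\mu_\nu(f_\nu(D_\nu))\ge\mu_\nu(D_\nu)=\mu_\nu(B_\nu)$. So $\mu_\nu(B_\nu)\le1/3$.

In both cases $\mu(\mathbb C)\le1/3\le(d-1)/(2d-1)$. ∎

## 7. Three examples

**A logarithmic modulus is necessary.** Let $N=1$, $d\ge3$, and $F_t=(z^{d-1}w+tz^d,\,w^d)$ for small $t\ge0$. The map $F_0$ is not nilpotent. For $t>0$ we have $G_{F_t}-G_{F_0}=g_t(z/w)$, where $g_t\ge0$ is the subharmonic escape rate of $p_t(z)=z^{d-1}+tz^d$.

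For $z>0$ we have $p_t(z)\ge\max(z^{d-1},tz^d)$. Hence $p_t^n(2)\ge2^{(d-1)^n}$ and $g_t(z)\ge\log z+(\log t)/(d-1)$. Taking the least $n$ with $2^{(d-1)^n}\ge1/t$ gives
$$g_t(2)\ge\tfrac12d^{-n}\log(1/t)\ge c\,(\log(1/t))^{1-\log d/\log(d-1)}.$$
The sub-mean inequality gives the same lower bound for the $L^1$ norm. Normalizing the maps changes the difference by only $O(t)$. So (2) is optimal here apart from the value of the exponent.

**The Kiwi–Nie theorem fails on $\mathbb P^2$.** For $c,t\ne0$ let
$$H_c=(x^d+y^d,\ y^d,\ cz^d),\qquad A_t(x,y,z)=(tx,y,z),\qquad F_{t,c}=A_t^{-1}H_cA_t.$$
The first component of $H_c^n(0,y,z)$ is a positive multiple of $y^{d^n}$. So, as $t\to0$,
$$[F_{t,c}^n]\to[(y^{d^n},0,0)]\qquad\text{for every }n\ge1,$$
independently of $c$. On the other hand,
$$G_{F_{t,c}}=G_{H_c}\circ A_t\longrightarrow\max\Big(\log|y|+a,\ \log|z|+\frac{\log|c|}{d-1}\Big),$$
where $a$ is the escape rate of $0$ under $\zeta\mapsto\zeta^d+1$. The limit current depends on $|c|$. Thus the limits of all the iterates do not determine it.

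**Theorem A has no analogue for the equilibrium measure on $\mathbb P^2$.** As $t\to0$, the maps $(tx^d,\ cty^d,\ z^d)$ tend to the non-nilpotent map $(0,0,z^d)$. Their equilibrium measures are the Haar measures on the tori
$$|x/z|=|t|^{-1/(d-1)},\qquad|y/z|=|ct|^{-1/(d-1)}.$$
These converge to Haar measure on the circle $\{z=0,\ |x/y|=|c|^{1/(d-1)}\}$, which depends on $|c|$.
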